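\documentclass[10pt,aps,prd,tightenlines,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Lc}{\check{L}}
\newcommand{\Rc}{\check{R}}
\newcommand{\tw}{\hat{\tau}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\head}[1]{\medskip\textit{#1.---}}
\newcommand{\stat}[1]{\medskip\textbf{#1.}\ }
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Baxterisation of Long-Range Integrable Spin Chains to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbatively long-range integrable spin chains, such as those of the AdS/CFT correspondence, are defined through their commuting charges. Whether they come from a Lax operator and a solution to the Yang-Baxter equation has been known only at the first one or two orders in the coupling $\lambda$. We prove that they do at all orders, in two general settings. For the local, boost and bilocal deformations of any chain with a regular Lax operator, we give an explicit recursion for the deformed Lax operator. For non-degenerate nearest-neighbour chains, including the $\mathfrak{gl}(d)$ Heisenberg, XXZ and XYZ chains, we treat every integrable deformation and obtain the shortest possible range: if the Hamiltonian acts on $\ell+2$ sites at order $\lambda^\ell$, then so does the Lax operator. In both settings there is an R matrix that solves an extended Yang-Baxter equation. For the invariant deformations of the Heisenberg chain, all coefficients are rational in the spectral parameters. This answers a question of Gombor for these chains, and gives commuting transfer matrices at every length and every order, including the wrapping orders.
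\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The exact solution of a quantum spin chain usually rests on two objects, a Lax operator and an R matrix. They emerged from Bethe's work on the Heisenberg chain~\cite{Bethe} and from the equation of Yang and Baxter~\cite{Yang,Baxter}. In the quantum inverse scattering method~\cite{Faddeev}, they produce commuting transfer matrices on a chain of any length, and the local conserved charges come last, as logarithmic derivatives.

For one important family of models, the charges came first. The one-loop dilatation operator of planar $\mathcal{N}=4$ super Yang-Mills theory is an integrable nearest-neighbour Hamiltonian~\cite{MZ}, and each further loop adds one site to the interaction~\cite{BKS}. This led Beisert and Klose~\cite{BK} to study commuting charges $Q_r(\lambda)=\sum_\ell\lambda^\ell Q_r^{(\ell)}$ in which $Q_r^{(\ell)}$ has range $r+\ell$. Bargheer, Beisert and Loebbert~\cite{BBL} constructed such long-range deformations to all orders, by a flow generated by local, boost and bilocal operators. These deformations have since been related to current operators~\cite{Pozsgay}, to the $T\bar T$ deformation~\cite{PJT,MSY} and to weak integrability breaking~\cite{SM}. The flow is defined on the infinite chain. It provides neither a Lax operator nor an R matrix, and it does not define the model on a finite chain once the interaction wraps around it.

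Using the medium-range formalism of Ref.~\cite{GP}, Gombor~\cite{Gombor} showed that a Lax operator of range $\ell+2$ at order $\lambda^\ell$ defines an integrable model at every length. He asked whether every integrable long-range Hamiltonian has such a Lax operator, and found one through order $\lambda^2$ for the $\mathfrak{gl}(d)$ chains. De Leeuw and Retore~\cite{dLR} treated the $\mathfrak{su}(2)$ sector through three loops and low-order deformations of six-vertex models, and suggested that all perturbative long-range deformations descend from the Yang-Baxter equation. Recently, Schouten and de Leeuw~\cite{SdL} obtained Lax operators and R matrices for the local, boost and bilocal deformations of an arbitrary Yang-Baxter integrable chain, at first order in $\lambda$. A related result is the proof that the Reshetikhin condition implies the Yang-Baxter equation~\cite{SSI}. It concerns nearest-neighbour chains and R matrices of difference form, whereas the known long-range R matrices are not of that form. To our knowledge, no construction valid at all orders has been given.

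We take our method from Miao and Fukai~\cite{MF}, who extended Jones' Baxterisation~\cite{Jones} to medium-range models. They write the RLL relation and the Yang-Baxter equation inside an algebra of local operators, without an auxiliary space, and ask transfer matrices to commute only up to boundary terms. This suits the long-range problem well. The auxiliary space would have to grow with the order in $\lambda$, while the algebra stays the same, so the Lax operator becomes a single power series that can be built by induction.

We prove three statements. First, a Lax operator whose charges commute always has an R matrix, which solves the extended Yang-Baxter equation (Theorem~1). Second, every deformation of Bargheer, Beisert and Loebbert has a Lax operator to all orders, given by the recursion~\eqref{eq:flow} (Theorem~2). Third, if the undeformed nearest-neighbour chain is non-degenerate, then \emph{every} integrable deformation has a Lax operator, with exactly the range asked for by Gombor (Theorem~3). The last result does not need a classification of the deformations. All series in $\lambda$ are formal, as they are in the definition of the models.

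Sec.~\ref{sec:setting} sets up the algebraic description of long-range chains. The R matrix is constructed in Sec.~\ref{sec:R} and the Lax operators in Sec.~\ref{sec:lax}. Sec.~\ref{sec:examples} contains the examples and Sec.~\ref{sec:summary} the conclusions. Two technical derivations are given in the appendices.

\section{Long-range chains \`a la Jones}
\label{sec:setting}

\head{Local algebras}
Let $\A=\bigcup_I\A_I$ be a unital complex algebra, with subalgebras $\A_I$ labelled by the finite intervals $I\subset\mathbb{Z}$ and a shift automorphism $\tau$. We assume
\begin{equation}
\tau\A_I=\A_{I+1},\qquad \A_I\cap\A_{I'}=\A_{I\cap I'},\qquad \A_\emptyset=\CC,\qquad [\A_I,\A_{I'}]=0\ \text{ if }I\cap I'=\emptyset .
\end{equation}
We also assume a linear functional with $\tr1=1$, $\tr xy=\tr yx$ and $\tr\tau x=\tr x$. We write $x_j=\tau^jx$. The main example is the spin chain, $\A_I=\mathrm{End}(\CC^d)^{\otimes I}$. Other examples are its subalgebras of invariant operators, and the group algebra of the finite permutations of $\mathbb{Z}$.

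We shall often use the telescoping property: for $a\le b$,
\begin{equation}
x=(\tau-1)y\in\A_{[a,b]}\quad\Longrightarrow\quad y\in\A_{[a,b-1]} .
\label{eq:tel}
\end{equation}
Indeed, let $y\in\A_{[a',b']}$ with $a'\le a$ and $b'\ge b$. If $a'<a$, then $y=\tau y-x\in\A_{[a'+1,b'+1]}$, so $a'$ can be raised by one. As long as $b'\geq b$, we have $\tau y=y+x\in\A_{[a',b']}$, so $b'$ can be lowered by one. In particular, only scalars are $\tau$-invariant.

A \emph{charge} is an element of $\fg=\A/(\tau-1)\A$. The class of a density $q$ is written $Q=\av{q}$ and stands for $\sum_jq_j$. The derivation $[x,Q]=\sum_j[x,q_j]$ of $\A$ depends only on $Q$, and $[\av{x},Q]=\av{[x,Q]}$ is a Lie bracket on $\fg$. The charges of range at most $n+1$ form the subspace $\fg_n=\av{\A_{[0,n]}}$.

\head{Transfer matrices}
We consider formal power series with coefficients in $\A$, in the coupling $\lambda$ and in one or more spectral parameters $u,v,w$. The coefficient of $\lambda^\ell$ in $x$ is $x^{(\ell)}$. A \emph{gate} is a series $G$ that equals $1$ when the spectral parameters vanish. Its transfer matrix is the ordered product $T=\cdots G_1G_0G_{-1}\cdots$, as in Refs.~\cite{Jones,MF}. We use this product only through the automorphisms
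\begin{equation}
\begin{gathered}
\beta(x)=\lim_{n\to\infty}(G_n\cdots G_{-n})^{-1}\,x\,(G_n\cdots G_{-n}),\\
\varphi(x)=\lim_{n\to\infty}(G_{-1}\cdots G_{-n})^{-1}\,x\,(G_{-1}\cdots G_{-n}),\qquad
\tw(x)=G^{-1}\tau(x)\,G .
\end{gathered}
\end{equation}
The limits stabilise at each order, because every commutator with a gate raises the order and enlarges the support by a bounded amount. From the definitions,
\begin{equation}
\tau\beta=\beta\tau,\qquad \tau\varphi=\varphi\tw,\qquad \tr\varphi(x)=\tr x .
\label{eq:intertwine}
\end{equation}
Hence $\av{\varphi((\tw-1)x)}=0$ for every $x$, and only scalar series are $\tw$-invariant.

For a derivation $\partial$ in the parameters, the logarithmic derivative $T^{-1}\partial T$ is the charge
\begin{equation}
\omega_\partial(G)=\av{\varphi(G^{-1}\partial G)} .
\end{equation}
For a gate $\Lc(u)$ with one spectral parameter, we put $W=\omega_{\partial_u}(\Lc)$ and $\Omega=\omega_{\partial_\lambda}(\Lc)$. The coefficients of $W(u)$ are the local charges generated by $\Lc$. The usual rules for logarithmic derivatives hold:
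\begin{align}
\partial_u\beta(x)&=[\beta(x),W]\qquad\text{for $x$ independent of $u$},
\label{eq:heis}\\
\partial_\lambda W&=\partial_u\Omega+[W,\Omega].
\label{eq:curv}
\end{align}
Moreover, let $E=u\partial_u+v\partial_v+w\partial_w$, and let $\beta_v$ be the automorphism of $\Lc(v)$. If the coefficients of $\Lc$ lie in $\A_{[0,m]}$, then
\begin{equation}
\omega_E\big(\Lc_0(u)\Lc_m(v)\big)=u\,\beta_v\big(W(u)\big)+v\,W(v).
\label{eq:prod}
\end{equation}
These three identities are derived in Appendix~\ref{app:identities}. They also hold modulo any power of $\lambda$. Since $\beta$ is the identity at $u=0$, Eq.~\eqref{eq:heis} shows that, for a charge $Q$ independent of $u$,
\begin{equation}
\beta(Q)=Q\quad\Longleftrightarrow\quad[Q,W]=0 .
\label{eq:conserved}
\end{equation}

\head{Long-range deformations}
A series $x$ has \emph{finite range} if for each $\ell$ there is an interval $I_\ell$ with $x^{(\ell)}\in\A_{I_\ell}[[u]]$. The interval may grow with the order in $\lambda$, but not with the order in $u$.

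The undeformed model is given by a gate $\Lc^{(0)}(u)=1+uh^{(0)}+O(u^2)$ of finite range, with charges $W^{(0)}(u)$. An \emph{integrable deformation} is a family of mutually commuting charges $Q_r(\lambda)\in\fg[[\lambda]]$, one of which is $\av{1}$, such that the $Q_r(0)$ are linearly independent and their span $\fc_0$ contains the coefficients of $W^{(0)}$. We denote by $\fc$ the space of sums $\sum_\ell\lambda^\ell C_\ell$, where each $C_\ell$ is a finite linear combination of the $Q_r(\lambda)$. The Hamiltonian is an element $H=\av{h}\in\fc$ with $h=\sum_\ell\lambda^\ell h^{(\ell)}$. By linear independence,
\begin{equation}
C\in\fc,\quad C=\lambda^\ell Z+O(\lambda^{\ell+1})\quad\Longrightarrow\quad Z\in\fc_0 .
\label{eq:flat}
\end{equation}

A \emph{Lax operator} of the deformation is a gate $\Lc=\sum_\ell\lambda^\ell\Lc^{(\ell)}(u)$ of finite range, with the given $\Lc^{(0)}$, such that
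\begin{equation}
\Lc=1+uh+O(u^2),\qquad W\in\fc[[u]] .
\label{eq:laxdef}
\end{equation}
Thus its transfer matrix generates $H=W(0)$ and deformations of all the charges of $\Lc^{(0)}$, inside the given commuting family.

To describe the dependence on $u$, let $\K$ be a field with $\CC\subset\K\subset\CC((u))$ that contains a series $\xi(u)=u+O(u^2)$. One may think of the rational, trigonometric or elliptic functions. A series is \emph{defined over $\K$} if each $x^{(\ell)}$ lies in $\A\otimes\K$. In all statements about $\K$, the algebras $\A_I$ are assumed to be finite-dimensional. When no field is specified, we take $\xi=u$.

\head{Boost and bilocal deformations}
Let $a\in\A[[\lambda]]$ with $\av{a}\in\fc$, and let $Q\in\fc$. Since the two charges commute, there is a unique current $J^a_Q$ with
\begin{equation}
[a,Q]=(\tau-1)J^a_Q,\qquad\tr J^a_Q=0 .
\label{eq:J}
\end{equation}
For two such densities $a$ and $b$, the commutator of the bilocal operator $\sum_{i<j}a_ib_j$ with $Q$ telescopes to $\av{J^a_Q\,b-a\,\tau J^b_Q}$~\cite{BBL,PJT}. The choice $a=1$ gives the boost operator $\sum_jjb_j$. We say that an integrable deformation is of \emph{boost-bilocal type} if
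\begin{equation}
\partial_\lambda Q-\D Q\in\fc\quad\text{for all }Q\in\fc,\qquad
\D Q=[\av{x},Q]+\sum_{(a,b)}\av{J^a_Q\,b-a\,\tau J^b_Q}.
\label{eq:BBL}
\end{equation}
Here $x\in\A[[\lambda]]$ is arbitrary. The sum runs over a fixed family of pairs of densities of elements of $\fc$, with only finitely many $a$ non-zero modulo each power of $\lambda$.

Eq.~\eqref{eq:BBL} is the generating equation of Ref.~\cite{BBL}, with all the moduli switched on as power series in $\lambda$. The element of $\fc$ accounts for changes of basis of the charges. Other conventions for the overlapping terms of a bilocal operator only change $x$.

\section{From commuting charges to the R matrix}
\label{sec:R}

In this section we work modulo $\lambda^p$, with $p$ arbitrary. After a shift, which does not change $W$, the coefficients of a Lax operator then lie in some $\A_{[0,m]}$ with $m\ge1$. We show that the R matrix exists without any further condition.

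\head{Gauge transformations}
For a gate $R$, we call $G\mapsto\tau(R)\,G\,R^{-1}$ a gauge transformation. The next lemma is a formal counterpart of the fundamental theorem of matrix product states~\cite{CPSV}.

\stat{Lemma 1}
\emph{Let $G,G'$ be gates with coefficients in $\A_{[0,n]}$ and $\omega_E(G)=\omega_E(G')$. Then $G'=\tau(R)GR^{-1}$ for a gate $R$ with coefficients in $\A_{[0,n-1]}$. Every series $S$ with $\tau(S)G=G'S$ is a scalar multiple of $R$.}

\head{Proof}
A gauge transformation replaces $\varphi$ by $x\mapsto\varphi(R^{-1}xR)$, and $G^{-1}EG$ by
\[
R\,\big[G^{-1}EG+(\tw-1)(R^{-1}ER)\big]\,R^{-1}.
\]
By Eq.~\eqref{eq:intertwine}, it preserves $\omega_E$. Suppose that $G'-G$ starts with a term $g$ of total degree $s$ in the spectral parameters. The part of degree $s$ of $\omega_E(G')-\omega_E(G)$ is $s\av{g}$. Hence $g=(\tau-1)y$, and $y$ has coefficients in $\A_{[0,n-1]}$ by Eq.~\eqref{eq:tel}. The gauge transformation by $1+y$ makes $G$ agree with $G'$ through degree $s$. The product of these transformations converges to $R$. Finally, $R^{-1}S$ is $\tw$-invariant, and is therefore a scalar.\done

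\stat{Theorem 1}
\emph{Let $\Lc(u)$ be a gate with coefficients in $\A_{[0,m]}$ and $[W(u),W(v)]=0$, modulo $\lambda^p$. There is a unique gate $\Rc(u,v)$, with coefficients in $\A_{[0,2m-1]}$ and $\tr\Rc=1$, that satisfies the RLL relation}
\begin{equation}
\Rc_1(u,v)\,\Lc_0(u)\,\Lc_m(v)=\Lc_0(v)\,\Lc_m(u)\,\Rc_0(u,v)
\label{eq:RLL}
\end{equation}
\emph{modulo $\lambda^p$. To the same order it solves the extended Yang-Baxter equation}
\begin{equation}
\Rc_0(v,w)\,\Rc_m(u,w)\,\Rc_0(u,v)=\Rc_m(u,v)\,\Rc_0(u,w)\,\Rc_m(v,w),
\label{eq:YBE}
\end{equation}
\emph{and it obeys}
\begin{equation}
\Rc(u,u)=1,\qquad\Rc(v,u)\Rc(u,v)\propto1,\qquad\Rc(u,0)\propto\Lc_{m-1}(u)\cdots\Lc_0(u).
\label{eq:Rprops}
\end{equation}
\emph{If $\Lc$ is defined over $\K$, the entries of $\Rc$ at each order in $\lambda$ lie in the field generated by the functions $f(u)$ and $f(v)$ with $f\in\K$.}

\medskip
For $m=2$, Eqs.~\eqref{eq:RLL} and \eqref{eq:YBE} are the equations of Ref.~\cite{MF}. For regular nearest-neighbour Lax operators, the step from the RLL relation to the Yang-Baxter equation is in Ref.~\cite{dLP}.

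\head{Proof}
By Eqs.~\eqref{eq:prod} and \eqref{eq:conserved}, the gate $\Lc_0(u)\Lc_m(v)$ has $\omega_E=uW(u)+vW(v)$. This is symmetric in $u$ and $v$. Lemma~1 with $n=2m$ gives $\Rc$, and the trace fixes the scalar factor.

Next, let $G(u,v,w)=\Lc_0(u)\Lc_m(v)\Lc_{2m}(w)$. Since $\Rc_0$ commutes with $\Lc_{2m}$, the gauge transformation by $\Rc_0$ exchanges the first two arguments of $G$. Since $\Rc_{m+1}$ commutes with $\Lc_0$, the one by $\Rc_m$ exchanges the last two. Both sides of Eq.~\eqref{eq:YBE} therefore transform $G(u,v,w)$ into $G(w,v,u)$. By Lemma~1 they differ by a scalar gate $c$. The map $X\mapsto\tr(X^{-1}EX)$ is shift-invariant and turns products into sums, so it takes the same value on the two sides. Hence $Ec=0$ and $c=1$.

The three statements~\eqref{eq:Rprops} follow from the uniqueness in Lemma~1. For the last one, note that $\Lc_{m-1}(u)\cdots\Lc_0(u)$ solves Eq.~\eqref{eq:RLL} at $v=0$. Finally, Eq.~\eqref{eq:RLL} and $\tr\Rc=1$ form a finite linear system over the field in the statement. Clearing denominators and using Lemma~1, we see that its solution is unique over the fraction field of $\CC[[u,v]]$. It therefore lies in the smaller field.\done

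\head{Periodic chains}
We recall how the model is put on $N$ spins~\cite{Gombor}. Let $U=(\CC^d)^{\otimes m}$. View $\Lc_N(u)\cdots\Lc_1(u)$ as a map $U\otimes(\CC^d)^{\otimes N}\to(\CC^d)^{\otimes N}\otimes U$, and let $t_N(u)$ be its trace over $U$. The same construction for the gate $\Lc_0(u)\Lc_m(v)$ gives $t_N(u)t_N(v)$, as a trace over $U\otimes U$. By Eq.~\eqref{eq:RLL}, exchanging $u$ and $v$ amounts to a conjugation by $\Rc$ inside this trace. Thus
\begin{equation}
[t_N(u),t_N(v)]=0\quad\text{modulo }\lambda^p,\qquad\text{for every }N\ge1 .
\label{eq:periodic}
\end{equation}
Adding an idle site to $\Lc$ multiplies $t_N$ by the cyclic shift, which commutes with it. So $t_N(u)t_N(0)^{-1}$ does not depend on $m$, and it defines a commuting family to all orders in $\lambda$. Its derivative at $u=0$ is the finite-size Hamiltonian of Ref.~\cite{Gombor}, wrapping terms included.

\section{Lax operators to all orders}
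\label{sec:lax}

It remains to construct the Lax operator. The difficulty is that the range of the charges grows with the power of $u$, while the range of $\Lc$ must not. We control this by working at a cut in the middle of the transfer matrix. For the gate $G=\Lc$, define
\begin{equation}
\begin{aligned}
x^\inn&=\varphi^{-1}(x)=\lim_{n\to\infty}(\Lc_{-1}\cdots\Lc_{-n})\,x\,(\Lc_{-1}\cdots\Lc_{-n})^{-1},\\
x^\out&=\varphi^{-1}\beta(x)=\lim_{n\to\infty}(\Lc_n\cdots\Lc_0)^{-1}\,x\,(\Lc_n\cdots\Lc_0).
\end{aligned}
\label{eq:inout}
\end{equation}
In both expressions the distant gates stand next to $x$ and cancel. If $\Lc$ and $x$ have finite range, only finitely many gates remain at each order in $\lambda$, independently of the order in $u$. Hence $x^\inn$ and $x^\out$ have finite range, although $\beta(x)$ in general does not. They are defined over $\K$ if $\Lc$ and $x$ are.

By the \emph{leading term} of a series we mean the term with the lowest power of $u$ among those with the lowest power of $\lambda$.

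\stat{Lemma 2}
\emph{Let $I_0\subset I_1\subset\cdots$ be non-empty intervals, let $\Lc$ be a gate, and suppose that $\Lc^{(\ell)},F^{(\ell)}\in\A_{I_\ell}[[u]]$ for all $\ell$.}
\begin{enumerate}
\item[(i)] \emph{If $\av{\varphi(F)}$ has the leading term $\lambda^\ell u^sZ$, then $Z\in\av{\A_{I_\ell}}$.}
\item[(ii)] \emph{If $\av{\varphi(F)}=0$ modulo $\lambda^p$, then $F=(\tw-1)K$ and $\tr K=0$ modulo $\lambda^p$ for a unique $K$, and $K^{(\ell)}\in\A_{I_\ell}[[u]]$. If $\Lc$ and $F$ are defined over $\K$ modulo $\lambda^p$, so is $K$.}
\end{enumerate}

\head{Proof}
Let $\lambda^\ell u^sf$ be the leading term of $F$. Since $\varphi=\mathrm{id}+O(u)$, if $\av{f}\ne0$ then $\lambda^\ell u^s\av{f}$ is the leading term of $\av{\varphi(F)}$, and we stop. Otherwise $f=(\tau-1)y$ with $y,\tau y\in\A_{I_\ell}$, by Eq.~\eqref{eq:tel}, and we subtract $\lambda^\ell u^s(\tw-1)y$ from $F$. This removes the leading term and does not change $\av{\varphi(F)}$. It preserves the hypothesis on the supports, because the intervals are nested.

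At fixed $\ell$, the procedure either stops, or converges as a series in $u$ and removes all of $F^{(\ell)}$. In the second case we pass to $\ell+1$. It stops exactly at the leading term of $\av{\varphi(F)}$, which proves (i). In (ii), we add up the terms $\lambda^\ell u^sy$ with $\ell<p$ and subtract the trace. The result is unique because $\tw$-invariant series are scalars. It is then also the unique solution over $\CC((u))$ of a finite linear system over $\K$, which proves the last claim.\done

\head{Boost and bilocal deformations}
If the transfer matrix conserves $\av{a}$, then $\av{\varphi(a^\out-a^\inn)}=\beta\av{a}-\av{a}=0$. Lemma~2 gives a series $K^a$ of finite range with
\begin{equation}
a^\out-a^\inn=(\tw-1)K^a,\qquad\tr K^a=0 .
\label{eq:K}
\end{equation}
For the Hamiltonian of a nearest-neighbour chain, this is Sutherland's equation~\cite{Sutherland}. Its version for the undeformed higher charges is the basis of the first-order construction of Ref.~\cite{SdL}. The next theorem shows that such a construction can be iterated, if $K^a$ is recomputed from the deformed Lax operator at each step.

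\stat{Theorem 2}
\emph{Every deformation of boost-bilocal type has a Lax operator. It is determined recursively by Eq.~\eqref{eq:K} and}
\begin{equation}
\Lc^{-1}\partial_\lambda\Lc=x^\out-x^\inn+\sum_{(a,b)}\Big(K^a\,b^\out-a^\inn\,\tw(K^b)\Big)+\xi(u)\,c^\inn ,
\label{eq:flow}
\end{equation}
\emph{where $c$ is the density of an element of $\fc$, chosen so that $\partial_u\Lc|_{u=0}=h$. If $\Lc^{(0)}$ is defined over $\K$, so is $\Lc$.}

\head{Proof}
Let $\ell\ge1$. Assume that $\Lc^{(0)},\dots,\Lc^{(\ell-1)}$ and $c$ have been chosen so that Eq.~\eqref{eq:laxdef} holds modulo $\lambda^\ell$ and Eq.~\eqref{eq:flow} holds modulo $\lambda^{\ell-1}$. For $\ell=1$ this is true with $c=0$.

By Eq.~\eqref{eq:conserved}, $\beta$ fixes $\fc$ modulo $\lambda^\ell$. So $K^a$ and $K^b$ exist modulo $\lambda^\ell$, and by uniqueness they extend those of the previous step. The coefficient of $\lambda^{\ell-1}$ in Eq.~\eqref{eq:flow} now defines $\Lc^{(\ell)}$. It is supported in a fixed interval, and it is defined over $\K$ if the lower orders are. It vanishes at $u=0$, because there $x^\out=x^\inn$ and $K^a=K^b=\xi=0$. We can write
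\begin{equation}
W=\Gamma+\lambda^\ell Z(u)\quad\text{modulo }\lambda^{\ell+1},\qquad\Gamma\in\fc[[u]],\quad Z\in\fg[[u]],
\label{eq:error}
\end{equation}
and we must show that $Z\in\fc_0[[u]]$.

The following computation is modulo $\lambda^\ell$. Put $\kappa^a=\varphi(K^a)$. Applying $\varphi$ to Eqs.~\eqref{eq:K} and \eqref{eq:flow} gives
\begin{equation}
(\tau-1)\kappa^a=\beta(a)-a,\qquad
\Omega=\av{\beta(x)-x}+\sum_{(a,b)}\av{\kappa^a\beta(b)-a\,\tau\kappa^b}+\xi\av{c}.
\label{eq:Omega}
\end{equation}
Consider the derivation $\nabla y=\partial_uy-[y,W]$. It commutes with $\tau$, and by Eq.~\eqref{eq:heis} it annihilates $\beta(x)$, $\beta(a)$ and $\beta(b)$. With $J^a=J^a_\Gamma$, Eq.~\eqref{eq:J} gives $\nabla a=-(\tau-1)J^a$. Applying $\nabla$ to the first equation in~\eqref{eq:Omega}, we find that $\nabla\kappa^a-J^a$ is $\tau$-invariant. It is also traceless, so $\nabla\kappa^a=J^a$. The same holds for $b$. Using $\beta(b)=b+\tau\kappa^b-\kappa^b$, we obtain
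\begin{equation}
\begin{aligned}
\nabla\big(\kappa^a\beta(b)-a\,\tau\kappa^b\big)
&=J^a\,(b+\tau\kappa^b-\kappa^b)+(\tau J^a-J^a)\,\tau\kappa^b-a\,\tau J^b\\
&=J^a\,b-a\,\tau J^b+(\tau-1)(J^a\kappa^b).
\end{aligned}
\end{equation}
The last term vanishes in $\fg$. Moreover, $\nabla(\beta(x)-x)=[x,\Gamma]$. Eq.~\eqref{eq:curv} therefore becomes
\begin{equation}
\partial_\lambda W=\nabla\Omega=\D\Gamma+\xi'\av{c}\quad\text{modulo }\lambda^\ell .
\end{equation}
Comparing with Eq.~\eqref{eq:error}, we get $\ell\lambda^{\ell-1}Z=\D\Gamma-\partial_\lambda\Gamma+\xi'\av{c}$ modulo $\lambda^\ell$. The right-hand side lies in $\fc[[u]]$ by Eq.~\eqref{eq:BBL}. Hence $Z\in\fc_0[[u]]$ by Eq.~\eqref{eq:flat}, and $W\in\fc[[u]]$ modulo $\lambda^{\ell+1}$.

It remains to match the Hamiltonian density. Let $y=h^{(\ell)}-\partial_u\Lc^{(\ell)}|_{u=0}$. Then $H-W(0)=\lambda^\ell\av{y}$ modulo $\lambda^{\ell+1}$, so $\av{y}\in\fc_0$. Choose a density $\tilde y=y+O(\lambda)$ of an element of $\fc$, replace $c$ by $c+\ell\lambda^{\ell-1}\tilde y$, and repeat the step. The lower orders of $\Lc$ do not change, while $\Lc^{(\ell)}$ changes by $uy+O(u^2)$. Now Eq.~\eqref{eq:laxdef} holds modulo $\lambda^{\ell+1}$.\done

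\head{Arbitrary deformations}
Theorem~2 places no condition on the undeformed model, but the range it gives need not be the shortest. We now drop Eq.~\eqref{eq:BBL} and optimise the range. Let the undeformed model be nearest-neighbour, $\Lc^{(0)}\in\A_{[0,1]}[[u]]$. We call it \emph{non-degenerate} if, for all $n\ge1$ and $Z\in\fg$,
\begin{equation}
[H^{(0)},Z]\in\fg_{n+1}\quad\Longrightarrow\quad Z\in\fc_0+\fg_n .
\label{eq:N}
\end{equation}
In words, apart from the conserved charges, the commutator with $H^{(0)}$ really adds one site to the range. This condition involves only $\lambda=0$, and it is verified for the standard models in Sec.~\ref{sec:examples}.

Let $n_\ell\ge0$ be integers with $n_0=0$ and $n_k+n_\ell\le n_{k+\ell}$, such that $h^{(\ell)}\in\A_{[0,n_\ell+1]}$. Every Hamiltonian has a density of this kind for some such sequence. The setting of Refs.~\cite{BK,Gombor,dLR} is $n_\ell=\ell$.

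\stat{Theorem 3}
\emph{Every integrable deformation of a non-degenerate nearest-neighbour chain has a Lax operator with}
\begin{equation}
\Lc^{(\ell)}(u)\in\A_{[0,n_\ell+1]}[[u]]\qquad\text{for all }\ell .
\label{eq:sharp}
\end{equation}
\emph{If $\Lc^{(0)}$ is defined over $\K$, and $\fc_0$ contains every charge that commutes with $H^{(0)}$, then $\Lc$ can be chosen to be defined over $\K$.}

\head{Proof}
For any gate that obeys Eq.~\eqref{eq:sharp}, consider
\begin{equation}
F=h^\out-h-\sum_{j\ge1}\Lc^{-1}[\Lc,h_j].
\end{equation}
The $j$-th term of the sum equals $h_j-\tw(h_{j-1})$. At each order, $\varphi(h_j)=h_j$ for large $j$. So the sum telescopes under $\av{\varphi(\cdot)}$ to $H-\av{\varphi(h)}$, and
\begin{equation}
\av{\varphi(F)}=\beta(H)-H .
\label{eq:defect}
\end{equation}
We claim that
\begin{equation}
F^{(\ell)}\in\A_{[0,n_\ell+2]}[[u]] .
\label{eq:Frange}
\end{equation}
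Indeed, $\Lc^{-1}$ also obeys Eq.~\eqref{eq:sharp}. In $h^\out$, the term $h^{(k)}$ is conjugated only by the gates $\Lc_j$ with $0\le j\le n_k+1$. If these contribute the power $\lambda^i$, the result is supported in $[0,n_k+n_i+2]$. Likewise, $[\Lc^{(i)},h^{(k)}_j]$ vanishes unless $j\le n_i+1$, and is then supported in the same interval. The claim follows from $n_i+n_k\le n_{i+k}$.

Now suppose that $\Lc$ has been found modulo $\lambda^\ell$, with $\ell\ge1$, and work modulo $\lambda^{\ell+1}$. Start from $\Lc^{(\ell)}=uh^{(\ell)}$ and write $W$ as in Eq.~\eqref{eq:error}. Since $W(0)=H$, we may take $Z(0)=0$. We remove $Z$ one power of $u$ at a time, in the spirit of the recursive procedures of Refs.~\cite{dLR,SSI}.

Let $Z=u^sB+O(u^{s+1})$ with $s\ge1$. By Eq.~\eqref{eq:heis} and $[H,\Gamma]=0$, the defect $Y=\beta(H)-H$ satisfies $\partial_uY=[Y,W]+\lambda^\ell[H^{(0)},Z]$ and $Y(0)=0$. Hence
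\begin{equation}
Y=\lambda^\ell\Big(\frac{u^{s+1}}{s+1}\,[H^{(0)},B]+O(u^{s+2})\Big).
\end{equation}
By Eqs.~\eqref{eq:defect}, \eqref{eq:Frange} and Lemma~2(i), we have $[H^{(0)},B]\in\fg_{n_\ell+2}$, however large $s$ is. Non-degeneracy gives $B=C(0)+\av{z}$ with $C(\lambda)\in\fc$ and $z\in\A_{[0,n_\ell+1]}$. We replace
\begin{equation}
\Lc^{(\ell)}\to\Lc^{(\ell)}-\frac{u^{s+1}}{s+1}\,z,\qquad\Gamma\to\Gamma+\lambda^\ell u^sC .
\end{equation}
This changes $W$ by $-\lambda^\ell(u^s\av{z}+O(u^{s+1}))$, so that now $Z=O(u^{s+1})$. It preserves Eq.~\eqref{eq:sharp} and the linear term of $\Lc$. The procedure converges as a series in $u$, and in the limit Eq.~\eqref{eq:laxdef} holds modulo $\lambda^{\ell+1}$. This proves the first statement.

For the second, suppose in addition that the lower orders of $\Lc$ are defined over $\K$. For the solution just found, Eq.~\eqref{eq:conserved} and Lemma~2(ii) give
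\begin{equation}
F=(\tw-1)K\quad\text{modulo }\lambda^{\ell+1},
\label{eq:linear}
\end{equation}
where $K^{(0)},\dots,K^{(\ell-1)}$ are defined over $\K$. The coefficient of $\lambda^\ell$ in Eq.~\eqref{eq:linear} is a finite inhomogeneous linear system over $\K$ for $\Lc^{(\ell)}$ and $K^{(\ell)}$, supported in $[0,n_\ell+1]$ and $[0,n_\ell+2]$. Since $\K\supset\CC(\xi)$ is $u$-adically dense in $\CC((u))$, its solutions over $\K$ are dense among those over $\CC((u))$. We replace our solution by one over $\K$ that differs from it by $O(u^2)$.

For the new gate, Eqs.~\eqref{eq:defect} and \eqref{eq:linear} give $\beta(H)=H$, and so $[H,W]=0$ modulo $\lambda^{\ell+1}$. In the notation of Eq.~\eqref{eq:error}, this says that $[H^{(0)},Z]=0$. By assumption $Z\in\fc_0[[u]]$, so Eq.~\eqref{eq:laxdef} still holds modulo $\lambda^{\ell+1}$.\done

\medskip
For $n_\ell=\ell$, Theorem~1 applies modulo $\lambda^{\ell+1}$ with $m=\ell+1$. The Lax operator then acts on $\ell+2$ sites and the R matrix on $2\ell+2$ sites, which are the ranges in Ref.~\cite{Gombor}. The $\ell$-th step of the proof uses the deformation only modulo $\lambda^{\ell+1}$. Hence a deformation that is integrable up to some order has a Lax operator up to the same order.

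\head{Range of the higher charges}
Theorem~3 assumes a bound on the range of $H$ alone. It implies one for the higher charges. Expand $\varphi$ in nested commutators with the $\log\Lc_{-j}$, each of which carries at least one power of $u$. The coefficient of $u^{r-2}\lambda^\ell$ in $W$ is then a sum of nested commutators of at most $r-1$ terms, where a term of order $\lambda^k$ has range at most $n_k+2$. It therefore lies in $\fg_{r-1+n_\ell}$. Thus, if $H^{(\ell)}$ has range at most $\ell+2$ for all $\ell$, the deformed charges can be chosen so that $Q_r^{(\ell)}$ has range at most $r+\ell$.

\section{Examples: Heisenberg chains and their relatives}
\label{sec:examples}

On a spin chain, let $V$ be the space of traceless $d\times d$ matrices. Let $\eta\in V\otimes V$ be what remains of $h^{(0)}$ after removing its constant and one-site parts. We say that $h^{(0)}$ has \emph{maximal rank} if $\eta=\sum_\alpha e_\alpha\otimes e'_\alpha$ for two bases $(e_\alpha)$ and $(e'_\alpha)$ of $V$.

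\stat{Lemma 3}
\emph{Suppose that $\Lc^{(0)}$ is nearest-neighbour, its charges commute, and $h^{(0)}$ has maximal rank. If $n\ge0$ and $[H^{(0)},Z]\in\fg_{n+1}$, then $Z$ is a linear combination of the coefficients of $W^{(0)}$ plus an element of $\fg_n$. The same holds in the subalgebra of operators invariant under a compact on-site symmetry group of $\Lc^{(0)}$.}

\medskip
The proof is in Appendix~\ref{app:rank}. Such chains are therefore non-degenerate. By the case $n=0$, the extra assumption on $\fc_0$ in Theorem~3 holds as soon as $\fc_0$ contains the conserved one-site charges.

\head{Heisenberg chain}
Take $\Lc^{(0)}=1+uP_{01}$, where $P_{01}$ is the permutation. Here $\eta=P_{01}-1/d$ has maximal rank. Theorems~1 and~3 thus apply to every integrable deformation, whether or not it preserves the symmetry. In the $U(d)$-invariant subalgebra, the one-site charges are multiples of $\av{1}$. We conclude that \emph{every $\mathfrak{gl}(d)$-invariant integrable long-range chain in the sense of Ref.~\cite{Gombor} has a Lax operator of range $\ell+2$ at order $\lambda^\ell$ and an R matrix, both rational in the spectral parameters at each order.}

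The result can be made independent of $d$. Lemma~3 also holds in the group algebra of permutations. Indeed, for a density in $\A_{[0,k]}$ its conclusion is an identity inside $\A_{[0,k]}$, by Eq.~\eqref{eq:tel}, and Schur-Weyl duality identifies this algebra with the invariant operators when $d>k$. The charges of Refs.~\cite{BK,BBL} are written in this group algebra. For them we obtain $\Lc^{(\ell)}\in\CC(u)[S_{\ell+2}]$, and one solution serves in every representation.

\head{Gauge theory}
For $d=2$, the family above contains the all-order chains of Ref.~\cite{BBL} that reproduce the asymptotic Bethe equations of the $\mathfrak{su}(2)$ sector of planar $\mathcal{N}=4$ super Yang-Mills theory, including the dressing phase. Theorem~3 also applies to the dilatation operator of this sector itself, up to any loop order through which the Heisenberg charges can be deformed. We do not derive the existence of these charges from the gauge theory.

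\head{Anisotropic and orthogonal chains}
For the XYZ chain, $\eta=\sum_aJ_a\,\sigma^a\otimes\sigma^a$ has maximal rank when $J_xJ_yJ_z\ne0$. This includes the XXZ chain with $\Delta\ne0$. For its $U(1)$-invariant deformations~\cite{BFLL}, we add the magnetisation to the family of charges, and Theorem~3 gives a trigonometric Lax operator. For the $O(d)$ chain, $h^{(0)}$ is the permutation minus $2/(d-2)$ times the trace operator. The associated linear map of $V$ is $x\mapsto x-2x^{\mathsf T}/(d-2)$, so the rank is maximal for $d=3$ and $d\ge5$.

\head{Other chains}
Theorem~2 needs no rank condition. It covers the boost and bilocal deformations of the XX and Hubbard chains, and those of the medium-range spin chains of Ref.~\cite{GP}. It also covers the non-compact $\mathfrak{sl}(2)$ chain. In that case $\A_I$ consists of the degree-preserving operators on polynomials in the variables $z_j$, $j\in I$, and $\tr$ is the eigenvalue on the constants.

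\head{Remark}
The hypothesis of non-degeneracy cannot simply be omitted from Theorem~3. Take $\Lc^{(0)}=\exp(u\sigma^z_0\sigma^z_1)$ and $h=\sigma^z_0\sigma^z_1+\lambda\sigma^x_0\sigma^x_2$. Since $W^{(0)}=H^{(0)}$, the two charges $\av{1}$ and $H$ form an integrable deformation in our sense. If $\Lc^{(1)}$ acts on three sites, the coefficient of $u\lambda$ in $W$ equals $\av{[\sigma^z_2\sigma^z_3-\sigma^z_{-1}\sigma^z_0,\,\sigma^x_0\sigma^x_2]}$ modulo $\fg_2$. This has range four, whereas Eqs.~\eqref{eq:flat} and \eqref{eq:laxdef} would place it in $\fc_0\subset\fg_1$.

\section{Summary and outlook}
\label{sec:summary}

We have shown that perturbative long-range chains are Yang-Baxter integrable to all orders in two settings. The first is that of the local, boost and bilocal deformations of any chain with a regular Lax operator. The second is that of all integrable deformations of a non-degenerate nearest-neighbour chain, where the Lax operator needs no more sites than the Hamiltonian. In both, the R matrix follows from the commutativity of the charges, and on spin chains the transfer matrices commute at every finite length.

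Several questions remain. We have not studied convergence in $\lambda$. We have not diagonalised the transfer matrices~\eqref{eq:periodic} at the wrapping orders, nor do we claim that their wrapping terms are those of the gauge theory. For degenerate chains, deformations outside the class~\eqref{eq:BBL} are not covered. Finally, the full $\mathfrak{psu}(2,2|4)$ dilatation operator changes the length of the chain, and treating it would require a wider notion of local algebra.

\appendix

\section{Logarithmic derivatives of transfer matrices}
\label{app:identities}

Here we prove Eqs.~\eqref{eq:heis}--\eqref{eq:prod}. We say that a sequence of series $X(N)$ \emph{represents} the charge $Q=\av{q}$ if, at each order in the parameters,
\begin{equation}
X(N)=\sum_{j=1}^Nq_j+y+\tau^Ny'
\end{equation}
for all large $N$, with $y,y'\in\A$ independent of $N$. The sequence determines $Q$. Indeed, if $X(N)=0$, then the difference of the equations for $N+1$ and $N$ gives $\tau q+(\tau-1)y'=0$, so $Q=0$.

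Let $G$ be a gate and $T(N)=G_N\cdots G_1$. Then
\begin{equation}
T(N)^{-1}\partial T(N)=\sum_{j=1}^N(G_{j-1}\cdots G_1)^{-1}\,G_j^{-1}\partial G_j\,(G_{j-1}\cdots G_1).
\label{eq:finite}
\end{equation}
The $j$-th term does not depend on $N$, and at each order it equals $\tau^j\varphi(G^{-1}\partial G)$ for large $j$. So this sequence represents $\omega_\partial(G)$.

Fixed shifts preserve the represented charge. Derivatives and commutators of sequences represent the derivatives and commutators of their charges. Furthermore, if $X(N)$ represents $Q$ and $S(N)=\tau^mT(N)$, then $S(N)^{-1}X(N)S(N)$ represents $\beta(Q)$. In each case the reason is the same. At a given order, the terms beyond a fixed distance from both ends take their values on the infinite chain. The remaining terms near the left end do not depend on $N$, and those near the right end depend on $N$ only through $\tau^N$.

Eq.~\eqref{eq:curv} now follows from the same identity for $T(N)^{-1}\partial_uT(N)$ and $T(N)^{-1}\partial_\lambda T(N)$. Eq.~\eqref{eq:heis} is the limit of $\partial_u(S^{-1}xS)=[S^{-1}xS,S^{-1}\partial_uS]$ with $S=\Lc_n\cdots\Lc_{-n}$, by Eq.~\eqref{eq:finite}. For Eq.~\eqref{eq:prod}, let $G=\Lc_0(u)\Lc_m(v)$. Since $\Lc_{j+m}(v)$ commutes with $\Lc_i(u)$ for $i<j$, we can reorder the product as in Ref.~\cite{MF},
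\begin{equation}
G_N\cdots G_1=\big[\Lc_N(u)\cdots\Lc_1(u)\big]\,\big[\Lc_{N+m}(v)\cdots\Lc_{1+m}(v)\big].
\end{equation}
Call the two factors $T$ and $S$. Then $(TS)^{-1}E(TS)=u\,S^{-1}(T^{-1}\partial_uT)S+v\,S^{-1}\partial_vS$, which represents the right-hand side of Eq.~\eqref{eq:prod}.

\section{Non-degeneracy of chains of maximal rank}
\label{app:rank}

We prove Lemma~3 by studying the longest terms of a commutator. This method is due to Shiraishi~\cite{Shiraishi}, and the reduction to two-site operators by injectivity follows Hokkyo~\cite{Hokkyo}.

Let $M=\mathrm{End}(\CC^d)$. For $k\ge1$ we have $\fg_k/\fg_{k-1}=V_k:=V\otimes M^{\otimes(k-1)}\otimes V$. We call the image $z\in V_k$ of $Z\in\fg_k$ its symbol. Define two maps $V\to V\otimes V$ by
\begin{equation}
\mathsf{l}(x)=\sum_\alpha e_\alpha\otimes[e'_\alpha,x],\qquad
\mathsf{r}(x)=\sum_\alpha[x,e_\alpha]\otimes e'_\alpha .
\end{equation}
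Both are injective, because the Lie algebra $V$ has no centre. Let $\mathsf{l}$ act on the first factor of $V_k$ and $\mathsf{r}$ on the last. These are injective maps $V_k\to V_{k+1}$, and $\mathsf{l}\mathsf{r}=\mathsf{r}\mathsf{l}$. The symbol of $[H^{(0)},Z]$ in $V_{k+1}$ is $(\mathsf{l}-\mathsf{r})z$. We show that the kernel of $\mathsf{l}-\mathsf{r}$ on $V_k$ has dimension at most one.

\head{Two sites}
Write $z\in V_1$ as $z=\sum_\alpha f(e_\alpha)\otimes e'_\alpha=\sum_\alpha e_\alpha\otimes g(e'_\alpha)$, with linear maps $f,g$ of $V$. The equation $\mathsf{l}z=\mathsf{r}z$ says that $[x,fy]=[gx,y]$ for all $x,y\in V$. The form $\theta(x,y,w)=\tr([x,y]w)$ is totally antisymmetric. So applying $g$ to any one of its arguments has the same effect as applying $f$ to any other. Hence
\[
\theta(gx,y,w)=\theta(x,fy,w)=\theta(x,y,gw)=\theta(fx,y,w),
\]
and $f=g$ because $[V,V]=V$. If $f^*$ is the adjoint of $f$ for the trace form, we obtain
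\begin{equation}
[fx,y]=[x,fy]=f^*[x,y].
\label{eq:f}
\end{equation}
Apply $f^*$ to the Jacobi identity for $x,y,w$, and also write the Jacobi identity for $fx,y,w$. By Eq.~\eqref{eq:f}, the results are
\begin{align*}
[x,f[y,w]]+[y,f[w,x]]+[w,f[x,y]]&=0,\\
[x,f[y,w]]+[y,f^*[w,x]]+[w,f^*[x,y]]&=0 .
\end{align*}
Their difference shows that $[x,(f^*-f)[y,w]]$ changes sign under a cyclic permutation of $x,y,w$. Since that permutation has order three, the expression vanishes, and $f^*=f$. By Eq.~\eqref{eq:f}, $f$ commutes with the adjoint action, which is irreducible. So $f$ is a scalar and $z\propto\eta$.

\head{More sites}
Let $k\ge2$ and $\mathsf{l}z=\mathsf{r}z$. Choose a left inverse $\pi:V\otimes M\to V$ of $\mathsf{l}$, and let it act on the first two factors. It commutes with $\mathsf{r}$, which acts on the last factor. Thus $z=\pi\mathsf{l}z=\pi\mathsf{r}z=\mathsf{r}z'$, with $z'=\pi z\in V_{k-1}$. Then $\mathsf{r}(\mathsf{l}-\mathsf{r})z'=(\mathsf{l}-\mathsf{r})z=0$, so $z'$ lies in the kernel on $V_{k-1}$. The bound on the dimension follows by induction.

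\head{Conclusion}
The coefficient of $u^{k-1}$ in $W^{(0)}$ lies in $\fg_k$. Its symbol comes from the nested commutator $[\cdots[[h^{(0)}_0,h^{(0)}_{-1}],h^{(0)}_{-2}],\dots,h^{(0)}_{1-k}]$ and equals $(-\mathsf{l})^{k-1}\eta\ne0$. This coefficient commutes with $H^{(0)}$, so its symbol spans the kernel on $V_k$.

Now let $[H^{(0)},Z]\in\fg_{n+1}$ and $Z\in\fg_k$ with $k>n$. The symbol of $Z$ lies in the kernel. Subtracting a multiple of the coefficient above brings $Z$ into $\fg_{k-1}$ and does not change the commutator. We repeat this until $Z\in\fg_n$. For the invariant subalgebra, we write the result as an identity between densities, including the term in $(\tau-1)\A$, and average it over the group.\done

\end{document}
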